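# Eigenvalues and eigenvectors of Matérn covariance matrices at random points of a fixed domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work describes the spectrum of the Matérn covariance matrix at $n$ independent random points of a bounded subset of $\mathbb R^d$, for any regularity $\nu>0$. The $j$-th eigenvalue is equivalent to $n$ times the $j$-th Mercer eigenvalue when $j=o(n)$. Further down, the eigenvalues follow the quantiles of a limit law that has neither gaps nor atoms and depends explicitly on the sampling density. If $d\ge2$ or $\nu<2$, the description extends to the smallest eigenvalues, which are created by close pairs of points and have Poisson limits. A Kolmogorov–Szegő formula for the log-determinant follows. Finally, Anderson localization is proved for uniform designs: on average, a positive proportion of the eigenvectors is concentrated on a bounded number of points.

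## 1. Introduction

Gaussian process interpolation, or kriging, reconstructs a function from its values at $n$ points. The likelihood, the effect of measurement error and the numerical stability of the method all depend on the spectrum of the $n\times n$ covariance matrix. The standard model is the Matérn family (Stein, 1999), whose spectral density is proportional to
$$(\alpha^2+|\omega|^2)^{-\nu-d/2}.$$

On a periodic grid, the Fourier basis diagonalizes this matrix and every eigenvalue is explicit. Petit (2025) used this to analyze the joint maximum likelihood estimation of the regularity and the amplitude on the circle. That analysis needs more than orders of magnitude, because the profile likelihood is decided by the ratios between the eigenvalues of the matrix and those of the kernel. The article ends by asking, in more applicable settings, for asymptotic equivalents of the tail of the spectrum, of the log-determinant and of the conditional variance. It names random designs as a natural case.

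Estimation theory has since advanced by other routes. Korte-Stapff et al. (2024) treat quasi-uniform designs with a fixed amplitude. Simas and Wallin (2026) prove local asymptotic normality on grids, and Castruccio (2026) proves efficiency of maximum likelihood with unknown regularity on grids and evenly spread designs. The spectral question, which is also a basic one for kernel methods and random matrices, has to our knowledge remained open. Known results for random points compare the leading eigenvalues with those of the kernel, or give bounds up to constants (see Section 3).

This article makes three contributions.

1. It gives an asymptotic equivalent or a limit law for every eigenvalue, from the largest to the smallest, for any bounded and compactly supported sampling density. The only exception concerns the $o(n)$ smallest eigenvalues when $d=1$ and $\nu\ge2$.
2. It derives the asymptotics of the log-determinant, of the conditional variance and of the condition number.
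3. It shows that the Fourier picture also fails for the eigenvectors, a positive proportion of which are localized, whatever $\nu$ and $d$.

Section 2 sets up the framework, and Section 3 reviews earlier work and outlines the method. Section 4 states the results and Section 5 concludes. The proofs are in the appendix.

## 2. Gaussian process interpolation at random points

### 2.1. Framework

Fix $d\ge1$ and $\nu>0$, and write
$$s=\nu+d/2,\qquad \beta=2\nu/d,\qquad \bar\nu=\min(\nu,1).$$
For $a\ge0$, let $h_a(\omega)=(a^2+|\omega|^2)^s$ and $\|g\|_a^2=\int h_a|\hat g|^2$. For $a>0$, this is the norm of the reproducing kernel Hilbert space $H^s(\mathbb R^d)$ of the Matérn kernel
$$k_a(x)=\int e^{2\pi i\omega\cdot x}\,h_a(\omega)^{-1}\,d\omega .$$
The amplitude is a multiplicative factor and is set to one. The kriging standard deviation at $x$, given a finite set $Y$, is
$$\sigma_a(x\mid Y)=\sup\{g(x):\ g|_Y=0,\ \|g\|_a\le1\}.\tag{2.1}$$

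Let $X_1,X_2,\dots$ be independent with a bounded, compactly supported density $p$. No continuity or lower bound is assumed. Fix $\alpha>0$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of
$$K_n=\big(k_\alpha(X_i-X_l)\big)_{i,l\le n}.$$
Let $\mu_1\ge\mu_2\ge\dots$ be the Mercer eigenvalues of $k_\alpha$ on $L^2(p)$. With $v_d$ the volume of the unit ball, Widom (1963) and Birman and Solomyak (1970) give
$$\mu_j\sim(c_p/j)^{1+\beta},\qquad c_p=v_d\int p^{d/2s}.\tag{2.2}$$

### 2.2. Rescaling

Write $Y_i=n^{1/d}X_i$ and $\alpha_n=\alpha n^{-1/d}$. A change of variables gives
$$A_n:=n^\beta K_n=\big(k_{\alpha_n}(Y_i-Y_l)\big)_{i,l\le n}.$$
The number of eigenvalues of a matrix $A$ that are larger than $t$ is denoted by $N(t;A)$, and the number of the others by $M(t;A)$.

On $(0,1]$, let $\rho(r)=r^{2\bar\nu}$ if $\nu\ne1$, and $\rho(r)=r^2\ln(e/r)$ if $\nu=1$. Then $k_1(0)-k_1(x)\asymp\rho(|x|)$ for $|x|\le 1$. Write $r_t=\rho^{-1}(t)$.

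Let $\Pi$ be a unit-intensity Poisson process, $\Pi_R=\Pi\cap B(0,R)$, and $e_1$ a unit vector. The limits
$$V=\lim_{R\to\infty}\sigma^2_{1/R}(0\mid\Pi_R),\qquad W=\lim_{R\to\infty}\lim_{r\to0}\frac{\sigma^2_{1/R}(re_1\mid\{0\}\cup\Pi_R)}{\rho(r)}\tag{2.3}$$
exist almost surely in $(0,\infty)$ (see Appendix A.1). If $\nu>1$, then $W$ is the conditional variance of a derivative. If $\nu\le1$, it is the constant $\lim_{x\to0}2(k_1(0)-k_1(x))/\rho(|x|)$.

## 3. Studying the spectrum without discrete Fourier transforms

### 3.1. Earlier results

For fixed $j$, it is classical that $\lambda_j/n\to\mu_j$ (Koltchinskii and Giné, 2000). Multiplicative bounds and expansions for the leading eigenvalues are given by Braun (2006), Barzilai and Shamir (2024), Bae and Polonik (2026), and Stankewitz and Wahl (2026). For Matérn kernels, Tang et al. (2021) prove $\lambda_j\le Cnj^{-1-\beta}$, following Belkin (2018). They adopt a matching lower bound for separated designs, and an equivalent on grids, as assumptions.

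In physics, $K_n$ is called a Euclidean random matrix (Mézard et al., 1999). Bordenave (2008) obtains a limiting spectral distribution, through its moments, for kernels whose support shrinks like $n^{-1/d}$. That method does not apply here, since the entries of $A_n$ diverge and the limit law has infinite mean.

Localization for Euclidean random matrices is studied by non-rigorous methods in Ciliberti et al. (2005). Rigorous results for related models include Germinet et al. (2007), on Schrödinger operators with Poisson potentials, and Shi (2021), on lattice operators whose hopping decays like a sufficiently large power.

### 3.2. Outline of the method

The range parameter only affects a small fraction of the spectrum, so the limit law is scale covariant. Adding points is therefore equivalent to a dilation. Since adding points interlaces the eigenvalues, this gives the regularity of the limit.

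The smallest eigenvalues are studied through a uniform form of the screening effect (Stein, 2002), which compares $A_n^{-1}$ with a diagonal matrix indexed by close pairs.

For the eigenvectors, we adapt the fixed-energy multiscale analysis of Fröhlich and Spencer (1983) and Spencer (1988), changing the range of the operator at each scale. There is no random coupling constant to average over. The spectral averaging of Simon and Wolff (1986) is replaced by moving a single design point.

## 4. Main results

### 4.1. The limit law

Statements about the lower edge use the condition
$$d\ge2\quad\text{or}\quad\nu<2.\tag{H}$$

**Theorem 4.1.** *There is a distribution function $G$ on $(0,\infty)$, depending only on $\nu$ and $d$, such that the following holds with*
$$F(t)=\int p(x)\,G\big(t\,p(x)^\beta\big)\,dx .$$

1. *Almost surely, $\sup_t|M(t;A_n)/n-F(t)|\to0$.*
2. *For $0<t<t'$, we have $0<F(t')-F(t)\le\beta^{-1}\ln(t'/t)$.*
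3. *As $t\to\infty$, we have $1-F(t)\sim c_p\,t^{-d/2s}$.*
4. *Under* (H), *we have $F(t)\sim\kappa\,r_t^d$ as $t\to0$, where*
$$\kappa=\frac{v_d}2\,\mathbb E\big[(2/W)^{d/2\bar\nu}\big]\int p^{1+\max(\nu,1)}\in(0,\infty).$$

The function $F^{-1}$ is thus continuous on $(0,1)$. It plays the role that the symmetrized Hurwitz zeta function plays in Petit (2025).

### 4.2. Asymptotics of every eigenvalue

**Theorem 4.2.** *Let $j=j_n\in\{1,\dots,n\}$ be any sequence.*

1. *If $j=o(n)$, then $\lambda_j/(n\mu_j)\to1$ in probability.*
2. *Suppose that $j\to\infty$ and $n-j\to\infty$. If* (H) *fails, suppose also that $\limsup j/n<1$. Then*
$$\frac{\lambda_j}{n^{-\beta}F^{-1}(1-j/n)}\to1\quad\text{in probability}.$$
3. *Under* (H), *if $j=n+1-i$ with $i$ fixed, then $nF(n^\beta\lambda_j)$ converges in distribution to a sum of $i$ independent standard exponential variables.*

In particular, if $j/n\to u\in(0,1)$, then $\lambda_j/(n\mu_j)\to F^{-1}(1-u)(u/c_p)^{1+\beta}$. This limit tends to one as $u\to0$ and to zero as $u\to1$. A lower bound $\lambda_j\ge cn\mu_j$ therefore fails, for any $c>0$, on a positive proportion of the spectrum.

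The next corollary quantifies two practical consequences of the lower edge.

**Corollary 4.3.** *Assume* (H) *and $\nu\ne1$, and let $E$ be a standard exponential variable.*

1. *The condition number satisfies $n^{-1-2(\nu+\bar\nu)/d}\lambda_1/\lambda_n\rightsquigarrow\mu_1(\kappa/E)^{2\bar\nu/d}$.*
2. *Suppose that $\bar\nu>d/4$, and add independent Gaussian errors of variance $\tau_n$ to the observations. The total variation distance between the laws of the data with and without errors tends to one if $n^{2(\nu+\bar\nu)/d}\tau_n\to\infty$, and to zero if $n^{2(\nu+\bar\nu)/d}\tau_n\to0$.*

The limit law depends on the kernel only through its high frequencies.

**Proposition 4.4.** *Theorem 4.1 and Theorem 4.2(2) hold, with the same $F$, for any covariance whose spectral density $f$ is integrable and satisfies $|\omega|^{2s}f(\omega)\to1$ as $|\omega|\to\infty$.*

### 4.3. The log-determinant and the conditional variance

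**Theorem 4.5.** *For almost every $x$ with $p(x)>0$, we have $n^\beta\sigma_\alpha^2(x\mid X_1,\dots,X_n)\rightsquigarrow p(x)^{-\beta}V$. Moreover, in $L^1$,*
$$\frac1n\ln\det K_n+\beta\ln n\ \to\ \int\ln t\,dF(t)=\beta+\mathbb E\ln V-\beta\int p\ln p .$$

### 4.4. Localization of the eigenvectors

**Theorem 4.6.** *Suppose that $p$ is constant and positive on some open set, as it is for uniform sampling on a domain. There are $c,C>0$ such that, for large $n$, the expected number of simple eigenvalues of $K_n$ whose unit eigenvector $\psi$ satisfies, for some $x\in\mathbb R^d$,*
$$\sum_{i:\ |X_i-x|>Rn^{-1/d}}\psi_i^2\le CR^{-\nu}\quad\text{for all }R>0\tag{4.1}$$
*is at least $cn$.*

No condition on $\nu$ or $d$ is needed. The eigenvectors produced by the proof have small eigenvalues. On a periodic grid, by contrast, the eigenvectors are sines and cosines.

## 5. Conclusion and perspectives

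For random designs, the spectrum of a Matérn matrix has three regimes. The top follows the Mercer eigenvalues, the bulk follows a universal law mixed by the sampling density, and the bottom is made of close pairs. This supplies the equivalents that were missing outside the periodic setting.

Several questions remain. No closed form is obtained for $G$. When $d=1$ and $\nu\ge2$, clusters of more than two points compete with pairs, and the $o(n)$ smallest eigenvalues are not covered. Theorem 4.6 is a statement in expectation and does not locate the transition between extended and localized eigenvectors.

## Appendix A. Proofs

### A.1. Notations and useful facts

Constants $c,C$ do not depend on $n$, which is taken large enough that $\alpha_n\le1$. Fix a smooth radial function $0\le\theta\le1$, equal to one on $B(0,1/2)$ and compactly supported in $B(0,1)$. A set is called *$\ell$-dense* in a region if it meets every ball of radius $\ell$ contained in that region.

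Three standard facts are used.

**(F1)** For symmetric $n\times n$ matrices, $|\operatorname{tr}g(A)-\operatorname{tr}g(B)|$ is at most each of $\|g'\|_{L^1}\operatorname{rank}(A-B)$, $\|g'\|_\infty\|A-B\|_{\rm tr}$ and $\|g'\|_\infty\sqrt n\,\|A-B\|_{\rm HS}$.

**(F2)** (Arcangéli et al., 2007, Theorem 4.1.) If $\Omega$ is a ball or a cube of size $L$, and $Y\subset\Omega$ is finite and $\ell$-dense in $\Omega$ with $\ell\le cL$, then
$$\|g\|^2_{L^2(\Omega)}\le C\Big(\ell^{2s}|g|^2_{H^s(\Omega)}+\ell^d\sum_{y\in Y}g(y)^2\Big).$$
The seminorm is at most $C\|g\|_0$. The same bound holds for periodic functions on a cube, with $\|\cdot\|_0$ defined by Fourier series.

**(F3)** For almost every $x$, the points $Y_i$ in a bounded window around $n^{1/d}x$ converge in total variation to a Poisson process of intensity $p(x)$. The limits are independent for distinct $x$. This follows from Lebesgue's differentiation theorem. The number of points in a unit ball has bounded moments of all orders.

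For a finite measure $\mu$, let $T_\mu=\int k_\alpha(\cdot-x)\otimes k_\alpha(\cdot-x)\,d\mu(x)$, acting on $(H^s,\|\cdot\|_\alpha)$.

**Lemma A.1.** *Let $q\ge1$ be an integer. On a cube of side $S\ge\ell$, a covariance with spectral density $f$ is the sum of two covariances. The first has rank at most $C(S/\ell)^d$, and the second has variance at most $C\int\min(1,|\ell\omega|^{2q})f(\omega)\,d\omega$. Consequently, for $\mu$ supported in a fixed cube,*
$$\operatorname{tr}T_\mu(T_\mu+\tau)^{-1}\le C+C(|\mu|/\tau)^{d/2s},\qquad N(t;A_n)\le C+Cnt^{-d/2s}.\tag{A.1}$$

*Proof.* Condition the field on its values at the nodes of $\ell\mathbb Z^d$ within $C\ell$ of the cube. The conditional variance is at most the mean squared error of tensor Lagrange interpolation at $q^d$ neighboring nodes. The error of this interpolation on $e^{2\pi i\omega\cdot x}$ is at most $C\min(1,|\ell\omega|^q)$, which proves the first claim.

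For the Matérn density and $q>\nu$, the variance is at most $C\ell^{2\nu}$. The trace is therefore at most $C\ell^{-d}+C|\mu|\ell^{2\nu}/\tau$. Optimize in $\ell$. For the last bound, take $\mu=\sum_i\delta_{X_i}$. ∎

**Lemma A.2 (screening).** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that two finite sets $Y,Y'$ have the same points in $B(z,R)$, and that these are $\eta R$-dense in that ball. Then, for $0<a,a'\le1/R$ and $x\in B(z,R/2)$,*
$$\sigma_a(x\mid Y)\le(1+\varepsilon)\,\sigma_{a'}(x\mid Y').$$

*Proof.* By scaling, take $B(z,R)=B=B(0,1)$. By (2.1), it suffices to show that $\|\theta g\|_1\le(1+\varepsilon)\|g\|_0$ whenever $g$ vanishes on an $\eta$-dense subset of $B$.

If no $\eta$ works, (F2) gives functions with $\|g_j\|_0=1$, $\|\theta g_j\|_1>1+\varepsilon$ and $g_j\to0$ in $L^2(B)$. Split $g_j=g_j^\flat+g_j^\sharp$ into frequencies below and above a large $\Lambda$. Along a subsequence, $g_j^\sharp\to v$ weakly in $H^s$, hence strongly in $L^2(B)$. So $g_j^\flat\to-v$ in $L^2(B)$.

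The derivatives of $g_j^\flat$ of a fixed order larger than $s$ are bounded in $L^2$. By Rellich's theorem, $\theta g_j^\flat\to-\theta v$ in $H^s$. Thus $\theta g_j=\theta w_j+o(1)$ in $H^s$, where $w_j=g_j^\sharp-v$ has frequencies above $\Lambda$ and $\limsup\|w_j\|_0\le1$. Commuting $\theta$ with $h_1(D)^{1/2}$ gives
$$\|\theta w_j\|_1\le\|w_j\|_1+C\|w_j\|_{H^{s-1}}\le(1+C/\Lambda)\|w_j\|_0 .$$
This is a contradiction when $\Lambda$ is large. ∎

Almost surely, for each $\eta$, the process $\Pi$ is $\eta R$-dense in $B(0,R)$ for all large $R$. Lemma A.2 therefore gives the limits in $R$ in (2.3).

For the limit in $r$, consider $(Z(re_1)-Z(0))/\sqrt{\rho(r)}$, where $Z$ is the field. If $\nu>1$, it converges in mean square to a derivative. If $\nu\le1$, its variance converges and its covariance with each fixed $Z(y)$ tends to zero. By scaling, an intensity $\varrho$ multiplies $V$ by $\varrho^{-\beta}$ and $W$ by $\varrho^{-2(\nu-\bar\nu)/d}$, in distribution.

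Now let $y$ be a rescaled design point, and let $n_y$ be the number of points within $\sqrt d$ of $y$. If each $g_y$ is supported in the closed unit ball around $y$, then
$$\Big\|\sum_yz_yg_y\Big\|_1^2\le C_0\sum_yn_yz_y^2\|g_y\|_1^2 .\tag{A.2}$$
Indeed, group the points by unit cells and apply the Cauchy–Schwarz inequality in each cell. The sums over distinct cells have boundedly overlapping supports, so they are almost orthogonal in $H^s$. (This is clear for integer orders, and follows in general by interpolation.)

Take for $g_y$ the function of smallest norm, with this support, that equals one at $y$ and zero at the other points. Set $w_y=C_0n_y\|g_y\|_1^2$. Since $z^\top A_n^{-1}z$ is the smallest squared $\|\cdot\|_{\alpha_n}$-norm of an interpolant of $z$,
$$A_n^{-1}\preceq\operatorname{diag}(w_y),\qquad M(t;A_n)\le\#\{y:w_y\ge1/t\}.\tag{A.3}$$
Let $r_1\le r_2\le\dots$ be the distances from $y$ to the other points, and $\bar r_i=\min(r_i,1)$. A bump function gives $w_y\le Cn_y\bar r_1^{-2\nu}$. Hence
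$$\mathbb P(w_{Y_1}\ge1/t)\le Ct^c.\tag{A.4}$$

### A.2. Proofs of Theorems 4.1 and 4.2

The theorems follow from three propositions, proved in the next three subsections.

**Proposition A.3.** *Parts 1 and 2 of Theorem 4.1 hold.*

**Proposition A.4.** *If $t=t_n\to\infty$ and $m=nt^{-d/2s}\to\infty$, then $N(t;A_n)/m\to c_p$ in probability.*

**Proposition A.5.** *Assume* (H). *Then $0<\kappa<\infty$. Let $t=t_n\to0$ and $m=nr_t^d$. If $m\to\infty$, then $M(t;A_n)/m\to\kappa$ in probability. If $m\to m_\infty\in(0,\infty)$, then $M(t;A_n)$ converges to a Poisson variable with mean $\kappa m_\infty$.*

*Proof of the theorems.* Propositions A.4 and A.5 apply to sequences $t_n$ that vary arbitrarily slowly. Comparing them with Proposition A.3 along a diagonal sequence gives parts 3 and 4 of Theorem 4.1.

For bounded $j$, Theorem 4.2(1) is the classical result recalled in Section 3.1. For $j\to\infty$ with $j=o(n)$, apply Proposition A.4 at $t=(1\pm\varepsilon)(c_pn/j)^{1+\beta}$ and use (2.2).

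For Theorem 4.2(2), pass to a subsequence along which $j/n\to u$. The case $u=0$ follows from what precedes, and the case $0<u<1$ from Proposition A.3. If $u=1$, apply Proposition A.5 at $t=(1\pm\varepsilon)F^{-1}(1-j/n)$. The map $t\mapsto r_t^d$ is regularly varying with index $d/2\bar\nu$, so $M(t;A_n)/(n-j)\to(1\pm\varepsilon)^{d/2\bar\nu}$. This gives the equivalent.

Finally, $nF(n^\beta\lambda_{n+1-i})\le x$ if and only if $M(F^{-1}(x/n);A_n)\ge i$. This count converges to a Poisson variable with mean $x$, which proves Theorem 4.2(3). ∎

### A.3. The bulk: proof of Proposition A.3

*Existence.* Let $g\in C_c^1([0,\infty))$ and $\Phi_n=n^{-1}\mathbb E\operatorname{tr}g(A_n)$. Write $A_a(Y)$ for the matrix of $k_a$ on a set $Y$.

For fixed $a>\alpha_n$, the kernel $k_{\alpha_n}-k_a$ has a nonnegative spectral density bounded by $sa^2|\omega|^{-2s-2}$. Apply Lemma A.1 with $q>\nu+1$ and $\ell=a^{-1/(2\nu+2)}$. The difference $A_n-A_a(Y_1,\dots,Y_n)$ is the sum of a matrix of rank at most $Cna^{d/(2\nu+2)}$ and a nonnegative matrix of trace at most $Cna$.

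Next, partition $\mathbb R^d$ into cubes of side $R$ and delete the entries that join different cubes. The deleted part has expected squared Hilbert–Schmidt norm at most $Cn\int k_a(x)^2\min(1,|x|/R)\,dx$. Define
$$\Psi(a,R;g)=R^{-d}\,\mathbb E\operatorname{tr}g\big(A_a(\Pi\cap[0,R]^d)\big).$$
By (F1), (F3), scaling and dominated convergence,
$$\limsup_n\Big|\Phi_n-\int p\,\Psi\big(ap^{-1/d},Rp^{1/d};g(p^{-\beta}\,\cdot)\big)\,dx\Big|\to0\tag{A.5}$$
when $R\to\infty$ and then $a\to0$.

For the uniform density on the unit cube, (A.5) shows that $\Phi_n$ converges, and that $\Psi(a,R;g)$ tends to the same limit. By (A.1), (A.3) and (A.4), no mass escapes to $0$ or $\infty$. The limit is therefore $\int g\,dG$ for a distribution $G$ on $(0,\infty)$. For general $p$, (A.5) then gives $\Phi_n\to\int g\,dF$.

Replacing one point changes $M(t;A_n)$ by at most one, by interlacing. The bounded differences inequality gives almost sure convergence. It is uniform in $t$ once $F$ is known to be continuous.

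*Regularity.* Take the uniform density and $b>1$. Interlacing gives $N(tn^{-\beta};K_n)\le N(tn^{-\beta};K_{\lceil bn\rceil})$. In the limit,
$$1-G(t)\le b\,\big(1-G(tb^\beta)\big).$$
Hence $G(t')-G(t)\le1-(t/t')^{1/\beta}\le\beta^{-1}\ln(t'/t)$, and $F$ inherits this bound.

*Absence of gaps.* Fix $t,\varepsilon>0$, and let $\gamma(\xi)=\sum_{l\in\mathbb Z^d}|\xi+l|^{-2s}$. Choose $\xi_0\notin\mathbb Z^d$ and $\ell>0$ with $\ell^{2\nu}\gamma(\xi_0)=t$.

Let $q\ge2s$ be an integer. Functions of the form $P(\xi)(\sum_i\sin^2\pi\xi_i)^q$, with $P$ a trigonometric polynomial, can be concentrated near $\xi_0$. Hence one of them, say $\hat c$, has unit norm in $L^2([0,1]^d)$ and satisfies $\|(\ell^{2\nu}\gamma-t)\hat c\|_{L^2}<\varepsilon$. Its coefficients form a finitely supported unit vector $c$ that annihilates polynomials of degree less than $q$.

Let $u$ have Fourier transform $\hat c(\ell\omega)|\omega|^{-2s}$. Then $u\in H^s$, and Poisson summation gives $\sum_l|u(\ell l)-tc_l|^2<\varepsilon^2$. Choose a large cube $\Lambda$, with no lattice point on its boundary, that contains the support of $c$ and satisfies $\int_{\Lambda^c}|u|^2<\varepsilon^2$.

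Move each point of $\ell\mathbb Z^d\cap\Lambda$ by at most $\delta$, to a position $y_l$. These points are unisolvent, so there is a unit vector $c'$ close to $c$ that annihilates the same polynomials at the new positions. By dominated convergence in the Fourier domain, $\sum_lc'_lk_a(\cdot-y_l)$ tends to $u$ in $L^2\cap L^\infty$ as $\delta,a\to0$.

Under the uniform design, with probability at least $c$, a given interior translate of $\Lambda$ contains exactly such a perturbed lattice. Conditionally on this event, Markov's inequality for the outside points gives $|(A_n-t)c'|^2\le6\varepsilon^2$ with probability at least $1/2$. In that case, the spectral projector of $A_n$ on $[t-4\varepsilon,t+4\varepsilon]$ has diagonal entries summing to at least $1/2$ over the cube. Summing over $cn$ disjoint translates shows that $G$ charges this interval. ∎

### A.4. The top: proof of Proposition A.4

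Let $T=T_p$, and let $T_n$ be the operator of the empirical measure. Their nonzero eigenvalues are the $\mu_j$ and the $\lambda_j/n$. Put $\tau=tn^{-1-\beta}$, so that $m=\tau^{-d/2s}=o(n)$. Define
$$\phi_x=(T+\tau)^{-1/2}k_\alpha(\cdot-x),\qquad \Xi=\frac1n\sum_i\phi_{X_i}\otimes\phi_{X_i}-\mathbb E\,\phi_{X_1}\otimes\phi_{X_1}.$$
By (A.1), $\mathbb E\|\phi_{X_1}\|^2\le Cm$. The set $S=\{x:\|\phi_x\|^2>Lm\}$ therefore has probability at most $C/L$.

Write $\Xi=\Xi_1+\Xi_2$, where the two terms are the contributions of $S^c$ and $S$. Then $\mathbb E\|\Xi_1\|_{\rm HS}^2\le CLm^2/n=o(m)$. Since $T\succeq T_{p1_S}$, another use of (A.1) gives
$$\mathbb E\|\Xi_2\|_{\rm tr}\le2\operatorname{tr}T_{p1_S}(T_{p1_S}+\tau)^{-1}\le C+CmL^{-d/2s}.$$
As $L$ is arbitrary, $\Xi$ has $o_{\mathbb P}(m)$ eigenvalues of modulus larger than $\varepsilon$. On a subspace of codimension $o_{\mathbb P}(m)$, we thus have
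$$(1-\varepsilon)T-\varepsilon\tau\preceq T_n\preceq(1+\varepsilon)T+\varepsilon\tau .$$
The min-max principle and (2.2) finish the proof. ∎

### A.5. The bottom: proof of Proposition A.5

We first sharpen (A.4).

**Lemma A.6.** *Assume* (H). *Suppose that the nearest neighbor of $y$ lies at distance $r_1<1$ in direction $e$. There is a function $U$ of $y$, $e$ and the remaining points such that $w_y\ge1/t$ implies $r_1\le Ur_t$. If $y=Y_1$, $e$ is uniform and independent, and the remaining points are $Y_3,\dots,Y_n$, then $U$ is bounded in $L^q$ for some $q>d$.*

*Proof.* Put $y=0$, and let $y_i$ be the point at distance $r_i$.

Suppose first that $\nu<2$. After dividing all distances by $\bar r_2$, the function
$$\theta(x)\Big(\frac12+\frac{k_1(x)-k_1(x-y_1)}{2(k_1(0)-k_1(y_1))}\Big)$$
is admissible, and its squared norm is at most $C/\rho(|y_1|)$. Scaling back gives $\|g_y\|_1^2\le C\bar r_2^{-2\nu}/\rho(r_1/\bar r_2)$. We may therefore take

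- $U=Cn_y^{1/2\nu}$ if $\nu<1$;
- $U=Cn_y\ln(e/\bar r_2)$ if $\nu=1$, because $\rho(r)/r$ increases;
- $U=Cn_y^{1/2}\bar r_2^{1-\nu}$ if $1<\nu<2$.

Each of these has a bounded moment of some order larger than $d$.

Suppose now that $\nu\ge2$ and $d\ge2$, and let $J=\lceil\nu\rceil+1$. The function $\theta(x/\bar r_{J+1})\prod_{i\le J}(1-x\cdot y_i/|y_i|^2)$ is admissible, with norm at most $C\prod_{i\le J}\bar r_i^{-1}$. Its first two linear factors can be replaced by one affine function that equals one at $0$ and vanishes at $y_1,y_2$. This function has gradient at most $2/(r_1\sin\vartheta)$, where $\vartheta$ is the angle between $y_1$ and $y_2$. A weighted geometric mean of the two bounds gives
$$r_1\|g_y\|_1\le C(\sin\vartheta)^{-1/3}\,\bar r_2^{-2/3}\prod_{i=3}^J\bar r_i^{-1}\le C(\sin\vartheta)^{-1/3}\prod_{i=2}^J\bar r_i^{-b},$$
where $b=1-1/(3J-3)$. The last step uses $\bar r_2\le\bar r_i$. Take for $U$ the last expression times $Cn_y^{1/2}$. Its moments of order $q<\min(d/b,3d-3)$ are bounded, and this minimum exceeds $d$. ∎

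If $r_1\ge1$, then $w_y\le Cn_y$, so the expected number of such points with $w_y\ge1/t$ is $o(nr_t^d)$. For the other points, integrate over the position of the nearest neighbor. For any event $\mathcal O$ depending on the arguments of $U$, this gives
$$\mathbb E\#\{y:\ r_1<1,\ w_y\ge1/t,\ \mathcal O\}\le Cnr_t^d\,\mathbb E[U^d1_{\mathcal O}].\tag{A.6}$$
In particular, $\mathbb EM(t;A_n)\le Cnr_t^d$.

*Good pairs.* Fix small $\varepsilon,\varepsilon_1>0$. We choose, in this order, $L$ large, $\varepsilon'$ small, $R$ large and $\delta$ small. Let $\eta$ be such that Lemma A.2 compares variances within a factor $1+\varepsilon'$.

A pair $(y,y')=(Y_i,Y_l)$, with $i<l$, is *good* if $|y-y'|\le Lr_t$ and the remaining points satisfy the following conditions:

- (a) they are $\eta R$-dense in $B(y,R)$;
- (b) none is in $B(y,\delta)$, and at most $1/\delta$ are in $B(y,R)$;
- (c) no two of them in $B(y,2R)$ are within $Lr_t$ of each other.

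Let $\mathcal P$ be the set of good pairs. They are disjoint, and $\mathbb E|\mathcal P|\le CL^dm$. Let $\mathcal X$ be the set of points that belong to no good pair and have $w_y\ge\varepsilon^2/t$.

Consider a point of $\mathcal X$ with $r_1<1$. Either $U\ge c_\varepsilon L$, or the remaining points violate (a), (b) or (c) in balls of doubled radius around it. By (F3), the probability of a violation is small when $R$ is large, $\delta$ is small and $n$ is large. So (A.6) and Hölder's inequality show that the constants can be chosen with $\limsup\mathbb E|\mathcal X|/m\le\varepsilon_1$.

*Reduction to the pairs.* Let $\Sigma$ be the conditional covariance matrix of the field at the points $y'$ of the good pairs, given all the other points. Then $\Sigma^{-1}$ is the corresponding block of $A_n^{-1}$.

Let $z$ vanish on $\mathcal X$. Overwrite each $z_{y'}$ by $z_y$ to get a vector $\tilde z$. Interpolate $\tilde z$ using $\theta((\cdot-y)/\delta)$ for each good pair and $g_y$ for each unpaired point. By (A.2) and (b), $\tilde z^\top A_n^{-1}\tilde z\le\varepsilon^2|z|^2/t$ for large $n$. With $x=(z_{y'}-z_y)_{\mathcal P}$, the triangle inequality gives
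$$\big|(z^\top A_n^{-1}z)^{1/2}-(x^\top\Sigma^{-1}x)^{1/2}\big|\le\varepsilon t^{-1/2}|z|.$$
We always have $|x|^2\le2|z|^2$, with equality when $z$ is supported on the pairs and antisymmetric on each of them. The min-max principle yields
$$M\big(2t(1+\varepsilon)^{-2};\Sigma\big)\le M(t;A_n)\le M\big(2t(1-\varepsilon)^{-2};\Sigma\big)+|\mathcal X|.$$

*Reduction to a diagonal matrix.* For a good pair $\pi=(y,y')$, let $\sigma_\pi^2$ be the kriging variance at $y'$, with parameter $1/R$, given the other points of $B(y,R)$. By (c) and Lemma A.2,
$$\Sigma_{\pi\pi}\le(1+\varepsilon')\sigma_\pi^2,\qquad(\Sigma^{-1})_{\pi\pi}\le(1+\varepsilon')\sigma_\pi^{-2}.$$
The matrix $\tilde\Sigma=(\Sigma_{\pi\pi'}/\sigma_\pi\sigma_{\pi'})$ therefore satisfies
$$\operatorname{tr}(\tilde\Sigma+\tilde\Sigma^{-1}-2\,\mathrm{Id})\le2\varepsilon'|\mathcal P|.$$
So at most $4\varepsilon'|\mathcal P|/\varepsilon^2$ of its eigenvalues lie outside $[(1+\varepsilon)^{-1},1+\varepsilon]$.

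Let $S(b)$ count the good pairs with $\sigma_\pi^2\le2bt$. For $\varepsilon'$ small, we have shown that
$$S(1-5\varepsilon)-\Delta\le M(t;A_n)\le S(1+5\varepsilon)+\Delta,\qquad\limsup\mathbb E\Delta/m\le2\varepsilon_1.\tag{A.7}$$

*Counting the pairs.* The $q$-th factorial moment of $S(b)$ is a sum over $q$ disjoint pairs. Write each pair as $y=n^{1/d}x$ and $y'=y+r_tv$, with $|v|\le L$.

Translations are continuous in $L^1$, so the density of $y'$ may be evaluated at $x$. By (F3), the surroundings of the pairs become independent Poisson processes, and (c) holds with probability tending to one. Moreover, $\sigma_\pi^2/t\to|v|^{2\bar\nu}W_R$, where $W_R$ is the inner limit in (2.3) for intensity $p(x)$. By dominated convergence, the factorial moment is equivalent to $(\kappa'm)^q$, where
$$\kappa'=\frac{v_d}2\int p(x)^2\,\mathbb E\Big[\min\big(L,(2b/W_R)^{1/2\bar\nu}\big)^d;\ \text{(a), (b)}\Big]dx .$$
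Hence $S(b)/m\to\kappa'$ in probability if $m\to\infty$, and $S(b)$ has a Poisson limit if $m\to m_\infty$.

As $\delta\to0$, $R\to\infty$ and $L\to\infty$, the constant $\kappa'$ tends to $b^{d/2\bar\nu}\kappa>0$. This limit is finite by (A.7), since $\mathbb EM(t;A_n)\le Cm$. Letting $\varepsilon_1$ and $\varepsilon$ tend to zero in (A.7) completes the proof. ∎

### A.6. Proofs of Corollary 4.3, Proposition 4.4 and Theorem 4.5

*Proof of Corollary 4.3.* The first part follows from Theorems 4.1(4) and 4.2.

For the second, put $t=n^\beta\tau_n$. Given the design, the coordinates of the data in an eigenbasis are independent, and the errors multiply their variances by $1+\tau_n/\lambda_j$. In the first case, $M(t;A_n)\to\infty$ in probability, so a diverging number of variances at least double. In the second case, the bound $\mathbb EM(u;A_n)\le Cnu^{d/2\bar\nu}$ and $d/2\bar\nu<2$ give
$$\mathbb E\sum_j\min(1,\tau_n/\lambda_j)^2\le Cnt^{d/2\bar\nu}\to0 .$$
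This sum bounds the squared Hellinger distance up to a constant. ∎

*Proof of Proposition 4.4.* Choose $\Lambda$ such that $|fh_\alpha-1|\le\varepsilon$ for $|\omega|>\Lambda$. Multiplied by a cutoff equal to one on the support of $p$, the functions $e^{2\pi i\omega\cdot x}$ with $|\omega|\le\Lambda$ form a compact subset of $H^s$.

Restrict to the vectors $c$ for which $\sum_ic_ig(X_i)=0$ for all $g$ in a fine finite net of this set. Since $|\sum_ic_ig(X_i)|^2\le\|g\|_\alpha^2\,c^\top K_nc$, the frequencies below $\Lambda$ contribute at most $\varepsilon\,c^\top K_nc$ to either quadratic form. The two forms thus agree within a factor $1\pm3\varepsilon$ on a subspace of bounded codimension. A bounded shift of the index does not affect the statements. ∎

*Proof of Theorem 4.5.* The first claim follows from Lemma A.2, (F3) and (2.3).

The bounds (A.1), (A.3) and (A.4) give $\mathbb E\operatorname{tr}(\ln A_n)^2\le Cn$. Together with Theorem 4.1(1), this gives $n^{-1}\ln\det A_n\to\int\ln t\,dF$ in $L^1$.

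To identify the limit, let $Q=(A_n^{-1})_{nn}=n^{-\beta}\sigma_\alpha^{-2}(X_n\mid X_1,\dots,X_{n-1})$. The positive part of $\ln Q$ is bounded in $L^2$ by (A.3) and (A.4). The function $(\ln^-)^2$ is convex, so Jensen's inequality and exchangeability give $\mathbb E(\ln^-Q)^2\le n^{-1}\mathbb E\operatorname{tr}(\ln A_n)^2\le C$. By uniform integrability,
$$\mathbb E\ln\sigma_\alpha^2(X_n\mid X_1,\dots,X_{n-1})=-\beta\ln n+\mathbb E\ln V-\beta\int p\ln p+o(1).$$
The determinant is the product of the successive conditional variances. Summing over $n$ concludes the proof. ∎

### A.7. Proof of Theorem 4.6

After a dilation, $p=1$ on an open cube. We use rescaled coordinates, with the origin at a point of that cube at distance at least $cn^{1/d}$ from its boundary. Let $Y=\{Y_1,\dots,Y_{n-1}\}$. The last point is inserted in Step 5.

Write $h=h_{\alpha_n}$, and let $\|\cdot\|_-$ be the norm dual to $\|\cdot\|_1$. For functions or distributions supported well inside a cube, the periodic and Euclidean versions of these norms are uniformly equivalent. Set
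$$\eta=\bar\nu/20,\qquad b=\eta/(10s),\qquad L_{i+1}=L_i^{1+b},\qquad\ell_i=L_i/100 .$$
Let $J$ be the largest index with $L_{J+1}\le n^{1/d}$. We choose, in this order, $L_0$ large, $\delta$ small, $t_0$ small and $n$ large. The spectral parameter $t$ ranges over $I=[t_0/2,t_0]$. In Steps 1–4, constants denoted by $C$ do not depend on these choices.

Since $L_J^d=o(n)$, the set $Y$ can be coupled with $\Pi$ on the cube of side $L_J$, with probability tending to one. In Steps 1–3 we take $Y=\Pi$.

**Step 1: operators of finite range.** Let $h^\ell=h*(\ell^d\hat\theta(\ell\,\cdot))$. The operator $h^\ell(D)$ is a convolution with a distribution supported in $B(0,\ell)$. The function $\hat\theta$ has integral one and vanishing higher moments. Scaling and Taylor's formula therefore give, for $1\le\ell\le n^{1/d}$,
$$|h-h^\ell|(\omega)\le C\varpi_\ell(\omega),\qquad\varpi_\ell(\omega)=\ell^{-2s}(1+\ell|\omega|)^{-d-1}.\tag{A.8}$$
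Also, $|\nabla h(\omega)|\le C(1+|\omega|)^{2s-1}$ and $2s>1$. So any smooth cutoff $\zeta$ at scale $L_i$ satisfies
$$\|[h^{\ell_i}(D),\zeta]u\|_-\le CL_i^{-1}\|u\|_1.\tag{A.9}$$

View a cube $\Lambda$ of side $L=L_i$ as a torus, and put $\mathcal V=\sum_{y\in Y\cap\Lambda}\delta_y\otimes\delta_y$. Let $H_\Lambda$ and $H'_\Lambda$ be the operator
$$h^\ell(D)-t^{-1}\mathcal V:H^s\to H^{-s},$$
with $\ell=\ell_i$ and $\ell=\ell_{i-1}$ respectively (the latter for $i\ge1$). Define
$$\mathcal E^\ell(u)=\langle u,h^\ell(D)u\rangle+t_0^{-1}\sum u(y)^2,\qquad\|u\|_*^2=\|u\|_1^2+t_0^{-1}\sum u(y)^2 .$$
If $Y$ is $L^b$-dense in $\Lambda$, then (F2) and (A.8) give, for both values of $\ell$,
$$\|u\|_*^2\le CL^{2sb}\mathcal E^\ell(u).\tag{A.10}$$

**Step 2: regular cubes.** For $i\ge1$, call $\Lambda$ *regular* at $t$ if $Y$ is $L^b$-dense in it, it contains at most $2L^d$ points, both operators are invertible, and
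$$\|(H'_\Lambda)^{-1}f\|_*\le L^{d+4\eta}\|f\|_-,\qquad\|(H_\Lambda^{-1}-(H'_\Lambda)^{-1})f\|_1\le L^{-\nu}\|f\|_-.$$
We claim that, for $t$ uniform on $I$, regularity fails with probability at most $CL^{-3\eta}$.

The conditions on $Y$ fail with negligible probability, so assume them. In the inner product $\mathcal E^\ell$, which does not depend on $t$, each operator has eigenvalues $1-Ev$. Here $E=1+t_0/t\in[2,3]$, and $v$ runs over the eigenvalues of $t_0^{-1}\mathcal V$, of which at most $2L^d$ are nonzero.

Put $\varepsilon=L^{-d-3\eta}$. Outside a set of values of $t$ of relative measure $CL^{-3\eta}$, all the $|1-Ev|$ exceed $\varepsilon$. Together with (A.10), this gives the first bound.

Off that exceptional set, the average of $(1-Ev)^{-2}$ over $t$ is at most $C/\varepsilon$. Let $e_\omega$ be the orthonormal Fourier basis of the torus, and $\varpi=\varpi_{\ell_{i-1}}$. By Markov's inequality, outside another set of relative measure $CL^{-3\eta}$, both operators satisfy
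$$\sum_\omega\varpi(\omega)\|H^{-1}e_\omega\|_1^2\le CL^{d+6\eta+4sb}\sum_\omega\varpi(\omega)\le CL^{-2\nu+7\eta}.$$
We used $\sum\varpi\le C(L/\ell_{i-1})^d\ell_{i-1}^{-2s}$ and $2s-d=2\nu$. The resolvent identity, (A.8) and the Cauchy–Schwarz inequality give the second bound. This proves the claim.

By Markov's inequality again, there is a deterministic set $\mathcal T\subset I$, of measure at least $t_0/4$, with the following property. For all $t\in\mathcal T$ and $1\le i\le J$, a cube of side $L_i$ is regular with probability at least $1-L_i^{-2\eta}$.

**Step 3: induction on scales.** Measure distances from the center of a cube of side $L$ in the maximum norm. Let $\chi^{\rm in}$ be a cutoff equal to one up to $L/20$ and to zero beyond $L/10$. Let $\chi^{\rm out}$ equal zero up to $L/4$ and one beyond $0.3L$.

Call the cube *good* if $H_\Lambda$ is invertible and $\chi^{\rm in}H_\Lambda^{-1}\chi^{\rm out}$ has norm at most one from $H^{-s}$ to $H^s$. For $i\ge1$, its *subcubes* are the cubes of side $L_{i-1}$ that it contains and that are centered on $(L_{i-1}/20)\mathbb Z^d$. Call it *very good* if it is regular and has no two disjoint subcubes that both fail to be good.

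*The first scale.* Suppose that the points are $L^b$-dense and $\delta$-separated on the torus. Let $\mathcal D$ be the space of functions vanishing at these points, and let $\Gamma$ be the inverse of the form $\langle u,h^\ell(D)u\rangle$ on $\mathcal D$.

In the inner product $\langle u,h^\ell(D)u\rangle+\sum u(y)^2$, the operator $\mathcal V$ has kernel $\mathcal D$. Its nonzero eigenvalues are bounded below in terms of $L$ and $\delta$, since any data can be interpolated by disjoint bumps. Hence
$$\big(h^\ell(D)-t^{-1}\mathcal V\big)^{-1}=\Gamma+O(t),\tag{A.11}$$
with a constant depending only on $L$ and $\delta$.

Let $u=\Gamma\chi^{\rm out}f$, and let $\zeta$ equal one up to $L/10$ and zero beyond $L/4$. Testing the equation against $\zeta^2u\in\mathcal D$ gives
$$\langle\zeta u,h^\ell(D)\zeta u\rangle=\langle\zeta u,[h^\ell(D),\zeta]u\rangle .$$
By (A.9) and (A.10), $\|\zeta u\|_1\le CL^{4sb-1}\|f\|_-$. A cube of side $L_0$ is therefore good with probability at least $1-L_0^{-\eta}$, for every $t\in I$.

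*Decay in a very good cube.* Let $\Lambda$ be very good, with side $L=L_i$ and center $0$. Suppose that $H'_\Lambda v=f$, with $f$ supported in $[-L/10,L/10]^d$.

Take a good subcube $\Lambda'$, with center $x$, that avoids the support of $f$. Let $\zeta$ equal one up to $0.35L_{i-1}$ from $x$ and zero beyond $0.4L_{i-1}$. The operators $H_{\Lambda'}$ and $H'_\Lambda$ have the same range $\ell_{i-1}$, so
$$H_{\Lambda'}(\zeta v)=[h^{\ell_{i-1}}(D),\zeta]v .$$
The right side is supported where $\chi^{\rm out}_x=1$, and depends only on $v$ in $\Lambda'$. By (A.9),
$$\|\chi^{\rm in}_xv\|_1\le\tfrac12\max_{|x'-x|_\infty\le L_{i-1}}\|\chi^{\rm in}_{x'}v\|_1,$$
where $x'$ runs over the centers of subcubes.

The subcubes that are not good intersect pairwise. So one of the shells $0.12L\le|x|_\infty\le0.16L$ and $0.18L\le|x|_\infty\le0.22L$ contains only centers of good subcubes. Starting near the middle of this shell, the last inequality can be iterated $cL_{i-1}^b$ times.

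Let $\Theta$ be a cutoff that passes from one to zero there, across a layer of width $L_{i-1}$. The commutator $[h^{\ell_{i-1}}(D),\Theta]v$ is then smaller than any power of $L$ times $\|v\|_1$. Using regularity for the second bound, we obtain
$$\|H'_\Lambda(\Theta v)-f\|_-\le L^{-10s}\|v\|_1,\qquad\|v-\Theta v\|_*\le L^{d+4\eta-10s}\|v\|_1.\tag{A.12}$$
Since $\chi^{\rm out}\Theta=0$, the two bounds defining regularity show that $\Lambda$ is good.

Disjoint cubes are independent. By induction, for $t\in\mathcal T$, a cube of side $L_i$ fails to be very good with probability at most
$$L_i^{-2\eta}+CL_{i-1}^{2db}L_{i-1}^{-2\eta}\le L_i^{-\eta}.$$

**Step 4: the Green function on $\mathbb R^d$.** Return to the actual set $Y$. On $\mathbb R^d$, put
$$H=h(D)-t^{-1}\sum_{y\in Y}\delta_y\otimes\delta_y,\qquad|u|_{\mathcal E}^2=\|u\|_{\alpha_n}^2+t_0^{-1}\sum_{y\in Y}u(y)^2 .$$
As in Step 2, outside a set of values of $t$ of vanishing relative measure, $H^{-1}$ has norm at most $n^{1+\eta/d}$ from the dual of $|\cdot|_{\mathcal E}$ to $|\cdot|_{\mathcal E}$.

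Let $\Lambda_i$ be the cube of side $L_i$ centered at $0$. Let $\mathcal T(Y)$ be the set of $t\in\mathcal T$ for which this bound holds and $\Lambda_1,\dots,\Lambda_J$ are very good. With probability at least $1/4$, the following three properties hold:

- $|\mathcal T(Y)|\ge t_0/8$;
- the points of $\Lambda_1$ are $\delta$-separated on its torus;
- $\sum_{y\in Y}(1+|y|)^{-d-1}\le C$.

Fix such a $Y$, a value $t\in\mathcal T(Y)$, and the point $y_0\in Y$ nearest to the origin. For $|y-y_0|\le\delta/2$, define
$$v_i=(H'_{\Lambda_i})^{-1}\delta_y,\qquad u_i=\Theta_iv_i,\qquad u=H^{-1}\delta_y,\qquad S_i=\|u_i\|_*+\|u_i\|_{L^1},$$
where $\Theta_i$ is the cutoff of Step 3 and $u_i$ is extended by zero.

By (A.8), replacing the range $\ell_{i-1}$ by a larger one, or by $h$ itself, changes the image of $u_i$ by at most $C\ell_{i-1}^{-2s-d/2}\|u_i\|_{L^1}$ in $L^2$. With (A.12) and regularity, this gives
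$$\|u_{i+1}-u_i\|_*\le CL_{i+1}^{d+4\eta}\ell_{i-1}^{-2s-d/2}S_i\le L_{i+1}^{-d/2-\nu}S_i.\tag{A.13}$$
The Cauchy–Schwarz inequality on $\Lambda_{i+1}$ gives $S_{i+1}\le(1+CL_{i+1}^{-\nu})S_i$. Hence $S_i\le2S_1$ for all $i$.

For the last scale, the dual of $|\cdot|_{\mathcal E}$ is at most $\alpha_n^{-s}\|\cdot\|_-$, and $\ell_{J-1}\ge n^{(1-3b)/d}/100$. Therefore
$$|u-u_J|_{\mathcal E}\le Cn^{1+\eta/d}\alpha_n^{-s}\ell_{J-1}^{-2s-d/2}S_J\le Cn^{(-\nu+2\eta)/d}S_1.\tag{A.14}$$
Finally, $S_1\le CL_1^{d/2}\|u_1\|_*$, and $\|u_1\|_*\le CL_1^{sb}|u_1|_{\mathcal E}$ by (F2). Summing (A.13) and (A.14) gives
$$|u-u_1|_{\mathcal E}\le CL_1^{-\nu+sb}|u_1|_{\mathcal E}.\tag{A.15}$$

**Step 5: creating an eigenvector.** Since $Hu=\delta_y$ and $u_1(y)=v_1(y)$, the bounds (A.15) and (A.10) give
$$|u(y)-v_1(y)|=|\langle u-u_1,Hu\rangle|\le CL_1^{-\nu+3sb}\mathcal E^{\ell_0}(v_1)\le\tfrac14\mathcal E^{\ell_0}(v_1).$$
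We evaluate this at two positions, using (A.11) on $\Lambda_1$.

- If $y=y_0$, then $\|v_1\|_1=O(t)$. Testing the equation against a bump at $y'\in Y\cap\Lambda_1$ gives $v_1(y')=-t1_{y'=y_0}+O(t^2)$. So $\mathcal E^{\ell_0}(v_1)\le t+O(t^2)$, and $u(y)<t$.
- If $|y-y_0|=\delta/2$, then $v_1(y)$ and $\mathcal E^{\ell_0}(v_1)$ both equal $(\Gamma\delta_y)(y)+O(t)$. The leading term is bounded below in terms of $\delta$, so $u(y)>t$.

By continuity, every ray from $y_0$ contains a point $y$, with $0<|y-y_0|<\delta/2$, at which $u(y)=t$.

Write $k=k_{\alpha_n}$. As $H$ is invertible, $t$ is not an eigenvalue of $A_{\alpha_n}(Y)$, and
$$u=k(\cdot-y)+t^{-1}\sum_{y'\in Y}u(y')\,k(\cdot-y').$$
By a Schur complement, $t$ is an eigenvalue of $A_{\alpha_n}(Y\cup\{y\})$ if and only if $u(y)=t$. In that case it is simple, and its eigenvector is $\psi=t^{-1}u|_{Y\cup\{y\}}$. Moreover, $\|u\|_{\alpha_n}^2=t|\psi|^2$, so $|u|_{\mathcal E}^2\le2t|\psi|^2$.

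Since $u_i$ vanishes outside $\Lambda_i$,
$$\sum_{y'\notin\Lambda_i}\psi_{y'}^2\le t_0t^{-2}|u-u_i|_{\mathcal E}^2 .$$
By (A.15), more than half of $|\psi|^2$ lies in $\Lambda_1$. From now on, constants may depend on $L_0$, $\delta$ and $t_0$. By (A.13) and (A.14), the proportion of $|\psi|^2$ outside $\Lambda_i$ is at most $C(L_{i+1}^{-d-2\nu}+n^{-\nu/d})$. All points lie within $Cn^{1/d}$ of the origin, so $\psi/|\psi|$ satisfies (4.1).

**Step 6: counting.** Fix a direction $e$, and let $\tilde\lambda_j(r)$ be the eigenvalues of the matrix with $y=y_0+re$, for $0<r<\delta/2$. They are locally Lipschitz in $r$. When $\tilde\lambda_j(r)\in\mathcal T(Y)$, Step 5 applies, and first-order perturbation theory gives
$$|\tilde\lambda_j'(r)|\le\frac2{|\psi|}\Big|\sum_{y'\in Y}\psi_{y'}\nabla k(y-y')\Big|.$$
Split $k=k^\flat+k^\sharp$, with $k^\flat=\theta(D)k$.

Uniformly in $n$, we have $|\nabla k^\sharp(x)|\le C|x|^{\bar\nu-1}(1+|x|)^{-d-1}$. So $k^\sharp$ contributes at most $Cr^{\bar\nu-1}|\psi|$ to the sum.

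Since $\nabla k^\flat(0)=0$, the contribution of $k^\flat$ is $\nabla\theta(D)u(y)$. By (A.14), its size is at most
$$C\|u_J\|_{L^2}+C\Big(\int|\omega|^{\bar\nu}/h\Big)^{1/2}|u-u_J|_{\mathcal E}\le C\big(1+\alpha_n^{\bar\nu/2-\nu}n^{(-\nu+2\eta)/d}\big)S_1\le C|\psi| .$$
Thus $|\tilde\lambda_j'(r)|\le Cr^{\bar\nu-1}$.

Let $\mathcal R_j=\{r:\tilde\lambda_j(r)\in\mathcal T(Y)\}$. By Step 5, the sets $\tilde\lambda_j(\mathcal R_j)$ cover $\mathcal T(Y)$. Each $r$ belongs to boundedly many $\mathcal R_j$, because the corresponding orthonormal vectors each have half their mass on the same $2L_1^d+1$ or fewer points. The area formula gives
$$t_0/8\le\sum_j\int_{\mathcal R_j}|\tilde\lambda_j'|\le C\int_{\bigcup_j\mathcal R_j}r^{\bar\nu-1}\,dr .$$
So $\bigcup_j\mathcal R_j$ has length at least $c$ for every direction $e$. The corresponding positions $y$ fill a volume of at least $c$, and $Y_n$ falls among them with probability at least $c/n$.

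Let $\mathcal A$ be the event that $\Lambda_1$ contains at most $2L_1^d+1$ points and that $A_n$ has a simple eigenvalue whose eigenvector satisfies (4.1) and has more than half its mass in $\Lambda_1$. We have shown that $\mathbb P(\mathcal A,\ Y_n\in\Lambda_1)\ge c/n$. By exchangeability, this probability is at most $(2L_1^d+1)\mathbb P(\mathcal A)/n$. Hence $\mathbb P(\mathcal A)\ge c$.

The same bound holds for $cn$ disjoint translates of $\Lambda_1$, and distinct translates yield distinct eigenvectors. Summing over the translates proves the theorem. ∎
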